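\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\bBr}{\mathbf{Br}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\ap}{\boldsymbol{\alpha}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

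\title{Which automorphisms lift to a $\Gm$-gerbe?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $\Gm$-gerbe $\cX$ over a smooth projective variety $X$, Olsson's twisted derived invariant $\Aut^0_{\cX}$ maps to $\Aut^0_X$. This map is surjective in characteristic zero, and Olander found a fourfold in characteristic $2$ for which it is not. We determine all possible images in every characteristic $p>0$. A closed subgroup scheme $H$ of a connected group scheme $G$ occurs as the image, with $\Aut^0_X=G$, if and only if $H$ contains a normal subgroup scheme of $G$ with finite quotient. Gerbes killed by $p$ suffice. In particular, the map is always surjective on closed points. We also classify the pairs which arise from ordinary varieties, and show that in every positive characteristic surjectivity fails already for surfaces.
\end{abstract}

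\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. By a theorem of Rouquier \cite{Rouquier}, the group scheme $\Pic^0_X\rtimes\Aut^0_X$ depends only on the derived category of $X$. Olsson \cite{Olsson} extended this to twisted derived categories. If $\cX\to X$ is a $\Gm$-gerbe with class $\alpha\in\Br(X)$, his invariant is the identity component of the group $\Aut_{\cX}$ of isomorphism classes of automorphisms of $\cX$ which respect the band. To compute it one needs to know the image of the natural homomorphism
\begin{equation}
\label{equn-map}
\Aut^0_{\cX}\to\Aut^0_X,
\end{equation}
whose kernel is an open subgroup scheme of $\Pic_X$.

Olsson proved that (\ref{equn-map}) is surjective when the order of $\alpha$ is invertible in $k$. The remaining case was taken up by Olander \cite{Olander}. He proved surjectivity under several hypotheses, among them that $H^2(X,\cO_X)=0$ or that $\Aut^0_X$ is an abelian variety. He also showed that it can fail: in characteristic $2$ there is a counterexample on an ordinary fourfold with trivial tangent bundle. His results do not say whether it fails in odd characteristic or in smaller dimension, whether it can fail on $k$-points, or how small the image can be.

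In this paper we answer these questions. From now on $k$ has characteristic $p>0$. For a group scheme $G$ of finite type over $k$, let $G^{so}$ be the smallest normal closed subgroup scheme such that $G/G^{so}$ is finite. This is the \emph{strong identity component} of \cite{MilneGroups}. If $G$ is connected, it is the normal closure of $G_{red}$, which can be strictly larger than $G_{red}$.

\begin{thm}[See Theorems \ref{thm-positive} and \ref{thm-realization}]
\label{thm-main}
Let $G$ be a connected group scheme of finite type over $k$ and $H\subset G$ a closed subgroup scheme. The following are equivalent.
\begin{enumerate}
\item There are a smooth proper variety $X$, a $\Gm$-gerbe $\cX\to X$, and an isomorphism $\Aut^0_X\cong G$ under which the image of (\ref{equn-map}) is $H$.
\item The same holds with $X$ projective and the class of $\cX$ killed by $p$.
\item $H$ contains $G^{so}$.
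\end{enumerate}
\end{thm}

Thus (\ref{equn-map}) is always surjective on $k$-points. It is surjective for every gerbe on every $X$ with $\Aut^0_X\cong G$ exactly when $G$ has no non-trivial finite quotient. This covers all smooth connected groups, and also non-reduced groups such as $\ap\rtimes\Gm$. At the other extreme, $\Aut^0_X$ can be any infinitesimal group scheme while (\ref{equn-map}) is trivial.

The positive half of the theorem has a consequence for derived categories. Write $L_X$ for the largest smooth connected affine subgroup of $\Aut^0_X$, and put $A_X=(\Aut^0_X)_{red}/L_X$ and $P_X=(\Pic^0_X)_{red}$.

\begin{corollary}[See Corollary \ref{cor-derived}]
If smooth projective varieties $X$ and $Y$ are twisted Fourier--Mukai partners, then $P_X\times A_X$ and $P_Y\times A_Y$ are isogenous, and there is a smooth connected affine group with isogenies onto both $L_X$ and $L_Y$.
\end{corollary}

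For abelian varieties this recovers \cite[Corollary 3.4]{Olander}, which extended a result of Lane \cite{Lane} to positive characteristic.

Olander's example is ordinary, and under this hypothesis there is again a complete answer.

\begin{thm}[See Theorem \ref{thm-ordinary} and Corollary \ref{cor-ordinary}]
A pair $H\subset G$ arises as in Theorem \ref{thm-main}(1) from an ordinary variety if and only if $H$ is normal, $G/H$ is finite and diagonalizable, and the largest abelian variety quotient of $G_{red}$ is ordinary.

For every $p$, surjectivity fails for a gerbe of order $p$ on an ordinary smooth projective variety of dimension $p+1$. For $p=2$ it fails on an ordinary threefold with trivial tangent bundle.
\end{thm}

The varieties used to prove Theorem \ref{thm-main} have large dimension, and we do not classify the pairs occurring in a fixed dimension. We do find the first dimension in which surjectivity fails. Curves have trivial Brauer group, so the following is optimal.

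\begin{thm}[See Theorem \ref{thm-surface}]
For every $p$ there are a smooth projective surface $X$ over $k$ and a $\Gm$-gerbe $\cX\to X$ of order $p$ for which (\ref{equn-map}) is not surjective.
\end{thm}

Our starting point is Olander's description of the image as a stabilizer for the action on $R^2\pi_*\Gm$. In Section \ref{section-positive} we show that a smooth connected group acts trivially on the torsion of this sheaf, including its infinitesimal part. It is enough to test on the rings $k[t]/(t^m)$, where the question becomes one about Witt vector cohomology.

For the converse, we let an infinitesimal group act on an abelian scheme over a projective space, of the kind studied by Moret-Bailly \cite{MB} and R\"ossler and Schr\"oer \cite{RS}. Sections of a line bundle on the base then give Brauer classes with the same stabilizers (Section \ref{section-mb}). A blow-up construction, which builds on work of Florence \cite{Florence}, makes the connected automorphism group equal to $G$ (Section \ref{section-aut}). The ordinary examples of Section \ref{section-ordinary} are, like Olander's, variants of Igusa's surface \cite{Igusa}. The surfaces of Section \ref{section-surface} are generalized Raynaud surfaces, and we find the Brauer class on them by duality.

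\begin{conventions}
Varieties are integral. Subgroups are closed subgroup schemes, and stabilizers are scheme-theoretic. Images, surjectivity, and cohomology with coefficients in a group scheme refer to the fppf topology. For a smooth variety $X$ we write $\Br(X)=H^2(X,\Gm)$. This is a torsion group, and it injects into $\Br(k(X))$. The sheaves of closed and locally exact $j$-forms are $Z^j$ and $B^j$. A smooth proper variety is \emph{ordinary} if $H^i(X,B^j)=0$ for all $i,j$.
\end{conventions}

\section{Preliminaries}
\label{section-prelims}

Let $\pi:X\to\operatorname{Spec}k$ be a smooth proper variety, and let $\bBr_X$ be the fppf sheaf $R^2\pi_*\Gm$. It is contravariant in $X$, the group $\Aut_X$ acts on it by pullback, and $\bBr_X(k)=\Br(X)$. We use the following known results.

\begin{thm}
\label{thm-known}
\begin{enumerate}
\item Let $\cX\to X$ be a $\Gm$-gerbe with class $\alpha$. Then $\Aut_{\cX}\to\Aut_X$ has kernel $\Pic_X$, and its image is the stabilizer of $\alpha\in\bBr_X(k)$.
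\item For a finite local $k$-algebra $R$, the Leray spectral sequence gives an exact sequence
$$
0\to H^1(R,\Pic_X)\to H^2(X_R,\Gm)\to\bBr_X(R)\to0.
$$
\item For $n\geq1$, the sheaf $\bBr_X[n]$ is an affine group scheme of finite type over $k$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Lemma 2.1]{Olander}, building on \cite{Olsson}. Part (2) follows from work of Raynaud and Ekedahl; see \cite[Theorem 2.2]{Olander}. For (3), the sheaf $R^2\pi_*\mu_n$ is affine of finite type by Bragg and Olsson \cite[Corollary 1.6]{BO}, and $\bBr_X[n]$ is its quotient by the finite group scheme $\Pic_X/n$. This argument is from the proof of \cite[Theorem 3.2]{Olander}.

\begin{lemma}
\label{lemma-image}
The stabilizer $H_\alpha$ of $\alpha$ in $\Aut^0_X$ is a closed subgroup scheme, and the image of (\ref{equn-map}) is $H^0_\alpha$.
\end{lemma}

\begin{proof}
The stabilizer $\Sigma$ of $\alpha$ in $\Aut_X$ is closed by (3). By (1), $\Aut_{\cX}\to\Sigma$ is a $\Pic_X$-torsor, so it is flat and locally of finite presentation. The image of $\Aut^0_{\cX}$ is therefore an open connected subgroup of $\Sigma$, that is, $\Sigma^0=H^0_\alpha$.
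\end{proof}

Suppose $p\mid n$. By (2) with $R=k[\epsilon]$, the map $c\mapsto1+\epsilon c$ induces a surjection
\begin{equation}
\label{equn-exp}
\exp:H^2(X,\cO_X)\to\Lie\bBr_X[n]
\end{equation}
with kernel $H^1(k[\epsilon],\Pic_X)$. The next lemma lets us avoid this kernel.

\begin{lemma}
\label{lemma-kunneth}
Let $Z=M\times E$, where $M$ is a smooth proper variety and $E$ is an elliptic curve. Then $\exp$ is injective on the summand $H^1(M,\cO_M)\otimes H^1(E,\cO_E)$ of $H^2(Z,\cO_Z)$.
\end{lemma}

\begin{proof}
Choosing base points gives $\Pic_Z=\Pic_M\times\Pic_E\times D$. The K\"unneth formula for $H^1(Z,\cO_Z)$ shows that $\Lie D=0$. So $\Pic_E\times D$ is smooth and has no $H^1$ over $k[\epsilon]$. By functoriality of the Leray spectral sequence, the kernel of $\exp$ lies in the summand $H^2(M,\cO_M)$.
\end{proof}

\section{Positive results}
\label{section-positive}

We begin with a lemma on Witt vector cohomology. For quasi-projective varieties and projective morphisms, much more is known by work of Chatzistamatiou and R\"ulling \cite{CR}; see also \cite{BRS}. We give a direct proof which covers proper morphisms. Its Frobenius argument is modeled on Smith's proof that $F$-rational rings are pseudo-rational \cite{Smith}.

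\begin{lemma}
\label{lemma-witt}
Let $f:Y'\to Y$ be a proper birational morphism of varieties with $Y$ smooth. Suppose $f$ is an isomorphism over the open set $U\subset Y$. Then the restriction to $U$ of any class in $H^i(Y',W_n\cO_{Y'})$ extends to a class in $H^i(Y,W_n\cO_Y)$.
\end{lemma}

\begin{proof}
We work in the Zariski topology. Put $\mathcal F=W_n\cO_Y$ and $\mathcal K=Rf_*W_n\cO_{Y'}$. As $f_*\cO_{Y'}=\cO_Y$, the cone of $\mathcal F\to\mathcal K$ is $\mathcal C=\tau_{\geq1}\mathcal K$. Let $y\in Y$ have codimension $a$ and local ring $(R,\mathfrak m)$. We claim that
\begin{equation}
\label{equn-local}
H^m_y(\mathcal F)=0\ \ (m\neq a),\qquad H^m_y(\mathcal K)=0\ \ (m>a),\qquad H^a_y(\mathcal F)\xrightarrow{\ \cong\ }H^a_y(\mathcal K).
\end{equation}
This is clear if $a=0$, so assume $a>0$.

The first assertion follows from the $V$-filtration, because $R$ is Cohen--Macaulay. For the same reason this filtration induces one on $H^a_y(\mathcal F)$ whose $n$ graded pieces are copies of $H^a_{\mathfrak m}(R)$. On the $j$th piece the Witt vector Frobenius acts as the usual Frobenius $F$, and a Teichm\"uller element $[c]$ acts as $c^{p^j}$.

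For $j\geq1$, the sheaf $\mathcal H^j(\mathcal C)$ is supported where the fibers of $f$ have dimension at least $j$. That locus has codimension at least $j+1$. Grothendieck's vanishing theorem gives $H^r_y(\mathcal H^j(\mathcal C))=0$ for $r>a-j-1$, so $H^m_y(\mathcal C)=0$ for $m\geq a$. This proves the second assertion and the surjectivity in the third.

Let $N$ be the kernel of $H^a_y(\mathcal F)\to H^a_y(\mathcal K)$. It is stable under Frobenius and is a quotient of $H^{a-1}_y(\mathcal C)$. The sheaves $R^jf_*\cO_{Y'}$ with $j\geq1$ are coherent torsion sheaves, so by d\'evissage $N$ is killed by $[c]$ for some non-zero $c\in R$. Suppose $N\neq0$. The leading term of a non-zero element of $N$ is a non-zero $\eta\in H^a_{\mathfrak m}(R)$ such that $c'F^e\eta=0$ for all $e$, where $c'$ is a fixed power of $c$. Write $\eta=[z/(t_1\cdots t_a)]$, where $I=(t_1,\dots,t_a)$ is a parameter ideal and $z\notin I$. Since Frobenius is flat on $R$,
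$$
c'\in(I^{[p^e]}:z^{p^e})=(I:z)^{[p^e]}\subset\mathfrak m^{p^e}
$$
for all $e$. This is impossible, and (\ref{equn-local}) follows.

Now consider the coniveau spectral sequences
$$
E_1^{a,b}(-)=\bigoplus_{\operatorname{codim}y=a}H^{a+b}_y(-)\Longrightarrow H^{a+b}(Y,-).
$$
By (\ref{equn-local}), the one for $\mathcal F$ is concentrated in the row $b=0$, the one for $\mathcal K$ is concentrated in the rows $b\leq0$, and the rows $b=0$ agree. We obtain an edge map
$$
H^i(Y,\mathcal K)\to E_2^{i,0}(\mathcal K)\cong E_2^{i,0}(\mathcal F)=H^i(Y,\mathcal F).
$$
It commutes with restriction to open subsets of $Y$, and over $U$ it is the identity.
\end{proof}

\begin{lemma}
\label{lemma-rationalcurve}
Let $X$ be a smooth proper variety, $J\subset\PP^1$ a non-empty open set, and $\mu:J\times X\to X$ a morphism. Let $R=k[t]/(t^m)$ with $m\geq1$. Then the endomorphism $\mu_j^*$ of $H^2(X_R,\Gm)$ is independent of $j\in J(k)$.
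\end{lemma}

\begin{proof}
On $X_{\acute et}$ we have $\cO_{X_R}^\times=\cO_X^\times\times(1+t\cO_X[t]/(t^m))$. The Artin--Hasse exponential identifies the second factor, functorially in $X$, with a finite product of sheaves $W_n\cO_X$. Their \'etale and Zariski cohomology agree. So it suffices to treat $\Br(X)$ and $H^2(X,W_n\cO_X)$.

Let $K=k(X)$. The morphism $J_K\to X$ extends to $\PP^1_K$ because $X$ is proper, and $\Br(\PP^1_K)=\Br(K)$ for any field $K$ \cite[Theorem 5.6.1]{CTS}. Hence for $\alpha\in\Br(X)$ the image of $\mu_j^*\alpha$ in $\Br(K)$ is independent of $j$, and so is $\mu_j^*\alpha$.

Let $\gamma\in H^2(X,W_n\cO_X)$. Apply Lemma \ref{lemma-witt} with $Y=\PP^1\times X$ and $Y'\subset Y\times X$ the closure of the graph of $\mu$. It shows that $\mu^*\gamma$ extends to $\PP^1\times X$. By d\'evissage to $n=1$, every class in $H^2(\PP^1\times X,W_n\cO)$ is pulled back from $X$. So $\mu_j^*\gamma$ is independent of $j$.
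\end{proof}

\begin{lemma}
\label{lemma-axes}
Let $B$ be a commutative group scheme of finite type over $k$. A subgroup $B'\subset B$ which contains all $k[t]/(t^m)$-points of $B$, for all $m\geq1$, is equal to $B$.
\end{lemma}

\begin{proof}
Since $B'(k)=B(k)$, it suffices to show that $B'$ contains the formal completion $\widehat B$ at the identity. By the structure theorem for formal groups over a perfect field \cite[VII$_{\mathrm B}$, \S5]{SGA3},
$$
\widehat{\cO}_{B,0}\cong k[[x_1,\dots,x_r]]/(x_1^{p^{n_1}},\dots,x_s^{p^{n_s}})
$$
with $s\leq r$ and $n_i\geq1$. The formal coordinate axes $C_1,\dots,C_r$ lie in $B'$ by hypothesis. The addition map $\prod C_i\to\widehat B$ is bijective on tangent spaces, so it is a closed immersion. Its source and target are isomorphic formal schemes, and a surjective endomorphism of a Noetherian ring is injective. Hence the addition map is an isomorphism. It factors through $B'$.
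\end{proof}

\begin{thm}
\label{thm-positive}
Let $X$ be a smooth proper variety and $G=\Aut^0_X$. Then $G^{so}$ acts trivially on $\bBr_X[n]$ for all $n\geq1$. For any $\Gm$-gerbe $\cX\to X$ with class $\alpha$, the image of (\ref{equn-map}) is $H_\alpha$, and it contains $G^{so}$.
\end{thm}

\begin{proof}
Put $B=\bBr_X[n]$ and let $N\subset G$ be the kernel of the action on $B$. It is a normal closed subgroup scheme. If $G_{red}\subset N$, then $G/N$ is finite and $G^{so}\subset N$. So for the first assertion it suffices to show that $G_{red}$ acts trivially.

Let $g\in L_X(k)$. It lies in a Borel subgroup of $L_X$, which as a variety is an open subset of an affine space. Thus $1$ and $g$ lie in the image of a morphism $J\to L_X$ with $J\subset\PP^1$ open. By Lemma \ref{lemma-rationalcurve} and Theorem \ref{thm-known}(2), $g$ fixes all $k[t]/(t^m)$-points of $B$. Lemma \ref{lemma-axes}, applied to the kernel of $g^*-1$, gives $g\in N(k)$. Since $L_X$ is reduced, $L_X\subset N$.

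The action of $G_{red}$ therefore factors through $A_X$, which is an abelian variety by Chevalley's theorem. As $B$ is affine, the action map $A_X\times B\to B$ factors through the projection to $B$. So the action is trivial.

Choosing $n$ with $n\alpha=0$, we get $G_{red}\subset G^{so}\subset H_\alpha$. In particular $H_\alpha$ is connected, and Lemma \ref{lemma-image} finishes the proof.
\end{proof}

\begin{corollary}
\label{cor-derived}
Let $X,Y$ be smooth projective varieties, $\alpha\in\Br(X)$, and $\beta\in\Br(Y)$. Suppose there is a Fourier--Mukai equivalence $D^b(X,\alpha)\cong D^b(Y,\beta)$. Then $P_X\times A_X$ is isogenous to $P_Y\times A_Y$, and some smooth connected affine group has isogenies onto both $L_X$ and $L_Y$.
\end{corollary}

\begin{proof}
Let $\cX$ and $\mathcal Y$ be the corresponding gerbes. By \cite[Theorem 1.9]{Olsson}, the group $\Gamma=(\Aut^0_{\cX})_{red}$ is isomorphic to $(\Aut^0_{\mathcal Y})_{red}$. Let $L$ be its largest smooth connected affine subgroup. By Theorem \ref{thm-positive}, $\Gamma\to(\Aut^0_X)_{red}$ is surjective, so it maps $L$ onto $L_X$. Its kernel $K$ is proper, with reduced identity component $P_X$. Hence $K\cap L$ is finite and $L\to L_X$ is an isogeny. The abelian variety $\Gamma/L$ is an extension of $A_X$ by $K/(K\cap L)$, so it is isogenous to $P_X\times A_X$. The same argument applies to $Y$.
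\end{proof}

\section{Prescribing the automorphism group}
\label{section-aut}

The result of this section reduces the existence statements to finding group actions with a given stabilizer. Florence \cite{Florence} realized every affine group scheme of finite type as the automorphism group of a smooth projective variety. Brion and Schr\"oer \cite{BS} realized every connected one, affine or not, as $\Aut^0$ of a possibly singular projective variety. We need a smooth variety which also maps to a given one. As in \cite{Florence}, we encode a subgroup by a linear section of a projective embedding and then blow up.

By a \emph{diagram} we mean finitely many smooth projective varieties $Y_i$ together with finitely many morphisms $f_j:Y_{s(j)}\to Y_{t(j)}$, where $s(j)\neq t(j)$. Its automorphism group is the subgroup of $\prod\Aut_{Y_i}$ of tuples commuting with all $f_j$.

\begin{lemma}
\label{lemma-diagram}
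Let $\Gamma$ be the automorphism group of a diagram. There are a smooth projective variety $X$ with $\Aut^0_X\cong\Gamma^0$ and a $\Gamma^0$-equivariant morphism $X\to\prod Y_i$ which has a section. If all $Y_i$ are ordinary, then $X$ can be chosen ordinary.
\end{lemma}

\begin{proof}
We use Blanchard's lemma \cite[\S7.2]{Brion}: if $b:X\to X'$ is proper and $b_*\cO_X=\cO_{X'}$, then an action of a connected group scheme of finite type on $X$ descends uniquely to $X'$. In particular $\Aut^0$ commutes with products of projective varieties.

Discard the arrows whose target is a point, as they impose no condition. Let $Y=\prod Y_i$, and let $D_j\subset Y$ be defined by $y_{t(j)}=f_j(y_{s(j)})$. Then $D_j\cong\prod_{i\neq t(j)}Y_i$. Choose an ordinary curve $C$ of genus $2$ and distinct points $c_j\in C(k)$. The subscheme
$$
D=\coprod_jD_j\times\{c_j\}\subset Y\times C
$$
is smooth, and its components have codimension at least $2$. We have $\Aut^0_{Y\times C}=\prod\Aut^0_{Y_i}$, and the stabilizer of $D$ in this group has identity component $\Gamma^0$. Let $b:X\to Y\times C$ be the blow-up of $D$. Blowing up commutes with flat base change, so $\Gamma^0$ acts on $X$.

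Conversely, the action of $\Aut^0_X$ descends to $Y\times C$. The sheaf $\Omega^1_{X/Y\times C}$ is then equivariant. In the standard charts of the blow-up one sees that its annihilator is the ideal of the exceptional divisor. So this divisor is stable under $\Aut^0_X$, and hence so is its scheme-theoretic image $D$. We obtain a homomorphism $\Aut^0_X\to\Gamma^0$. The two homomorphisms are inverse to each other, since $b$ is an isomorphism between open sets which remain schematically dense after any base change over $k$.

A point of $C$ different from the $c_j$ gives a section of $X\to Y$. Finally, ordinarity is preserved by products \cite{Ekedahl}, and by projective bundles and blow-ups with smooth ordinary centers \cite[\S1]{Illusie}.
\end{proof}

\begin{thm}
\label{thm-aut}
Let $G$ be a connected group scheme of finite type acting through a finite quotient on a smooth projective variety $Z$. Let $\beta\in\Br(Z)$ have stabilizer $H\subset G$. Then there are a smooth projective variety $X$ with $\Aut^0_X\cong G$ and a class $\alpha\in\Br(X)$, of the same order as $\beta$, with $H_\alpha=H$.

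If $Z$ and the largest abelian variety quotient of $G_{red}$ are ordinary, then $X$ can be chosen ordinary.
\end{thm}

\begin{proof}
It suffices to construct $X$ with $\Aut^0_X\cong G$ and a $G$-equivariant morphism $\rho:X\to Z$ which has a section. Indeed, $\rho^*:\bBr_Z\to\bBr_X$ is then injective and equivariant, so we can take $\alpha=\rho^*\beta$.

The finite quotient through which $G$ acts is infinitesimal. A high iterate of the relative Frobenius of $Z$ is therefore $G$-invariant, so $Z$ has an ample $G$-linearized line bundle. Thus $Z$ embeds equivariantly in the space $\PP(U)$ of lines in a representation $U$ of $G$.

The quotient of $G$ by a large Frobenius kernel is smooth. So by Chevalley's theorem there is a normal affine subgroup $L\subset G$ such that $A=G/L$ is an abelian variety. It is isogenous to the largest abelian variety quotient of $G_{red}$.

\underline{Step 1:} A diagram with automorphism group $L$.

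Let $V$ be the direct sum of $U$, a faithful representation of $L$, and the trivial representation. Then $L\subset\PGL(V)$ and $Z\subset\PP(V)$. Put $\Pi=\PP(V)^{1+\dim V}$. The projective frames form an open subset of $\Pi$, equivariantly isomorphic to $\PGL(V)$. Let $O\subset\Pi$ be the scheme-theoretic closure of $L\subset\PGL(V)$. It is $L$-stable, and by intersecting with the set of frames we see that its stabilizer in $\PGL(V)$ is exactly $L$.

Embed $\Pi$ in $\PP(V')$ by the complete linear system $|\cO(d,\dots,d)|$. For large $d$, the linear span $\Lambda$ of $O$ satisfies $\Lambda\cap\Pi=O$ as schemes. Consider the diagram $\mathcal D$ consisting of all the projections $\Pi\to\PP(V)$ and the inclusions
$$
Z\to\PP(V),\qquad\Pi\to\PP(V'),\qquad\Lambda\to\PP(V').
$$
The group $L$ acts on it. Conversely, take an automorphism of $\mathcal D$ over a $k$-scheme $T$, with component $g\in\PGL(V)(T)$. Its component on $\Pi$ is $(g,\dots,g)$. This determines the component on $\PP(V')$, because the linear system is complete. The components on $Z$ and $\Lambda$ are determined by restriction. Moreover $g$ preserves $O_T=\Lambda_T\cap\Pi_T$, so $g\in L(T)$. Hence $\mathcal D$ has automorphism group $L$.

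\underline{Step 2:} Twisting by the $L$-torsor $G\to A$.

Replace each variety $Y$ of $\mathcal D$ by $G\times^LY$, and add to the diagram the variety $A$ and the projections $G\times^LY\to A$. The map $[g,z]\mapsto(gL,gz)$ identifies $G\times^LZ$ with $A\times Z$. The other varieties are projective bundles over $A$ or fiber products of these. So they are all smooth and projective, and they are ordinary if $A$ and $Z$ are.

Let $\Gamma$ be the automorphism group of the new diagram, and let $\Gamma'$ be the open subgroup acting on $A$ by translations. There is a homomorphism $G\to\Gamma'$ compatible with the maps to $A$. By Step 1 and descent, a $T$-point of the kernel of $\Gamma'\to A$ has the form $[g,y]\mapsto[g,\phi(g)y]$ for a unique morphism $\phi:G_T\to L_T$ satisfying $\phi(gl)=l^{-1}\phi(g)l$. The morphism $g\mapsto g\phi(g)g^{-1}$ descends to $A_T\to L_T$. Since $L$ is affine, it is a constant $l_0\in L(T)$, and the automorphism is $[g,y]\mapsto[l_0g,y]$. So $L$ maps isomorphically to the kernel of $\Gamma'\to A$. As $G\to A$ is surjective, we get $G\cong\Gamma'$, and hence $G\cong\Gamma^0$.

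Now apply Lemma \ref{lemma-diagram} and let $\rho$ be the composite $X\to A\times Z\to Z$.
\end{proof}

\section{An analog of the Moret-Bailly pencil}
\label{section-mb}

\begin{thm}
\label{thm-realization}
Let $G$ be a connected group scheme of finite type and $H$ a subgroup containing $G^{so}$. There are a smooth projective variety $X$ with $\Aut^0_X\cong G$ and a class $\alpha\in\Br(X)[p]$ with $H_\alpha=H$.
\end{thm}

Together with Theorem \ref{thm-positive}, this proves Theorem \ref{thm-main}.

\begin{proof}
Put $Q=G/G^{so}$ and $K=H/G^{so}$. The group $Q$ is infinitesimal. By Theorem \ref{thm-aut}, it suffices to find a smooth projective $Q$-variety $Z$ and a class in $\Br(Z)[p]$ with stabilizer $K$.

\underline{Step 1:} A section of a line bundle with stabilizer $K$.

There are a finite-dimensional representation $V$ of $Q$ and a vector $v\in V$ with stabilizer $K$. For example, let $Q$ act on $\cO(Q)$ by right translation, and let $v\in\cO(Q)^{\oplus r}$ list a basis of $\cO(Q/K)$. Let $P=\PP^N$ be the projective space with $H^0(P,\cO(1))=kx_0\oplus V$, where $x_0$ is invariant, and let $x_1,\dots,x_N$ be a basis of $V$.

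Choose a power $q$ of $p$ such that $f^q=0$ for every $f$ in the augmentation ideal of $\cO(Q)$. The $Q$-linearized line bundle $\mathcal L=\cO(q)$ is then generated by the \emph{invariant} sections $x_0^q,\dots,x_N^q$. The section $s_0=vx_0^{q-1}$ of $\mathcal L$ has stabilizer $K$.

\underline{Step 2:} The variety $Z$.

Let $E$ be a supersingular elliptic curve. Fix $\ap\subset E$ and put $E'=E/\ap$. Let $\mathcal N\to P$ be the group scheme whose points over $t:T\to P$ are the maps $\phi:t^*\mathcal L\to\cO_T$ with $\phi^{\otimes p}=0$. It is locally isomorphic to $\ap$. The map $\phi\mapsto(\phi(x_i^q))_i$ is a closed embedding
$$
\mathcal N\subset\ap^{N+1}\times P\subset E^{N+1}\times P.
$$
Since the $x_i^q$ are invariant, it is $Q$-equivariant for the trivial action on $E^{N+1}$. Hence $Q$ acts on
$$
M=(E^{N+1}\times P)/\mathcal N.
$$
This is an abelian scheme over $P$ and is finite over $E'^{N+1}\times P$, so it is a smooth projective variety. Put $Z=M\times E'$, with the trivial action on $E'$.

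\underline{Step 3:} The Brauer classes.

Let $\mathbf V$ be the vector group associated to $H^0(P,\mathcal L)$. A point $s\in\mathbf V(T)$ gives a homomorphism $\mathcal N_T\to\ap\times P_T$, namely $\phi\mapsto\phi(s)$. Pushing out the $\mathcal N$-torsor $E^{N+1}\times P\to M$ along it gives a class $\tau_s\in H^1(M_T,\ap)$. This class is additive in $s$. Since the torsor is $Q$-equivariant, we have $g^*\tau_s=\tau_{g^*s}$ for $g\in Q(T)$.

Let $\sigma\in H^1(E',\ap)$ be the class of $E\to E'$. Cup product with respect to the Cartier pairing
$$
e:\ap\times\ap\to\Gm,\qquad e(a,b)=\sum_{i<p}(ab)^i/i!,
$$
gives a $Q$-equivariant homomorphism of group schemes
$$
\beta:\mathbf V\to\bBr_Z[p],\qquad s\mapsto\tau_s\cup\sigma.
$$

We claim that $\Lie\beta$ is injective. Let $0\neq s\in H^0(P,\mathcal L)$, and use a bar to denote the map $H^1(-,\ap)\to H^1(-,\cO)$. This map is injective on proper varieties because $k$ is perfect. Choose $t\in P(k)$ with $s(t)\neq0$. The restriction of $\tau_s$ to the fiber $M_t$ is a torsor with total space $E^{N+1}$. This is reduced, so the torsor is non-trivial and $\bar\tau_s\neq0$. Likewise $\bar\sigma\neq0$.

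Over $k[\epsilon]$, the class $\tau_{\epsilon s}$ is the image of $\tau_s$ under multiplication by $\epsilon$ on $\ap$. Since $e(\epsilon a,b)=1+\epsilon ab$, functoriality of the cup product gives
$$
\beta(\epsilon s)=\exp(\bar\tau_s\otimes\bar\sigma).
$$
This is non-zero by Lemma \ref{lemma-kunneth}, which proves the claim.

Thus $\operatorname{Ker}\beta$ is \'etale. The stabilizer of $\beta(s_0)\in\Br(Z)[p]$ is the preimage of $\operatorname{Ker}\beta$ under the morphism $Q\to\mathbf V$, $g\mapsto g^*s_0-s_0$. The scheme $Q$ has only one point, so this is the preimage of $0$, which is $K$.
\end{proof}

\section{Ordinary varieties}
\label{section-ordinary}

Let $X$ be a smooth proper variety and $q>1$ a power of $p$. A point $z\in\mu_q(T)$ is a homomorphism $\ZZ/q\to\mu_q$ over $T$. So a class $c\in H^2(X,\ZZ/q)$ defines a homomorphism
$$
h_c:\mu_q\to\bBr_X[q],\qquad z\mapsto z_*c.
$$
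In this section a bar denotes the map on cohomology induced by $\ZZ/q\to\ZZ/p\subset\cO$. Since $(1+\epsilon)^i=1+i\epsilon$, we have
\begin{equation}
\label{equn-hc}
h_c(1+\epsilon)=\exp(\bar c).
\end{equation}

\begin{lemma}
\label{lemma-igusa}
There are an ordinary smooth projective variety $Z_q$ of dimension $q+1$ with an action of $\mu_q$, and a class $\beta_q\in\Br(Z_q)[q]$ whose stabilizer is trivial. If $q=2$, the tangent bundle of $Z_q$ is trivial.
\end{lemma}

\begin{proof}
Let $E$ be an ordinary elliptic curve and $x\in E(k)$ a point of order $q$. Let $A\cong E^{q-1}$ be the kernel of the sum map $E^q\to E$, and let $\gamma$ be the cyclic shift on $A$. The endomorphism $\gamma-1$ of $A$ is an isogeny. Its kernel is the diagonal subgroup $\Delta\cong E[q]\cong\mu_q\times\ZZ/q$. Writing $t$ for translations, let $\ZZ/q$ act freely on $A\times E$ through $\tilde\gamma=(\gamma,t_x)$. Put
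$$
M=(A\times E)/(\ZZ/q),\qquad Z_q=M\times E.
$$
The variety $Z_q$ is a quotient of an ordinary abelian variety by a free action of a finite group, so it is ordinary \cite[Lemma 6.1]{Olander}. If $q=2$, then $\gamma=-1$ acts trivially on $\Lie A$, so the invariant vector fields descend and trivialize the tangent bundle. Translations by $\Delta$ commute with $\tilde\gamma$, so $\mu_q\subset\Delta$ acts on $M$ and on $Z_q$.

Let $\chi\in H^1(M,\ZZ/q)$ be the class of $A\times E\to M$. The map $(\gamma-1)\times\operatorname{id}:A\times E\to A\times E$ is a $\Delta$-torsor which commutes with $\tilde\gamma$. It descends to a $\Delta$-torsor on $M$. Let $\tau\in H^1(M,\mu_q)$ be its pushout along the projection $\Delta\to\mu_q$.

Let $z\in\mu_q(T)$. After an fppf base change there is $\tilde z\in A(T)$ with $\gamma\tilde z-\tilde z=z$. Translation by $\tilde z$ identifies the $\Delta$-torsor over $A\times E$ with its pullback under $t_z$, and
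$$
t_{\tilde z}^{-1}\,\tilde\gamma\,t_{\tilde z}=t_z\,\tilde\gamma.
$$
So pullback by $z$ twists the descent datum by the homomorphism $z:\ZZ/q\to\mu_q$. Therefore $z^*\tau-\tau=\pm z_*\chi$, fppf locally on $T$, where the sign depends only on conventions.

Let $\sigma\in H^1(E,\ZZ/q)$ be the class of a connected covering, and let $\beta_q$ be the image of $\tau\cup\sigma\in H^2(Z_q,\mu_q)$ in $\Br(Z_q)$. In $\bBr_{Z_q}(T)$ we then have
$$
z^*\beta_q-\beta_q=\pm h_{\chi\cup\sigma}(z).
$$
The classes $\chi$ and $\sigma$ are non-zero modulo $p$, so $\bar\chi$ and $\bar\sigma$ are non-zero by the Artin--Schreier sequence. By (\ref{equn-hc}) and Lemma \ref{lemma-kunneth}, the kernel of $h_{\chi\cup\sigma}$ has zero Lie algebra. It is infinitesimal, so it is trivial.
\end{proof}

Taking $q=p$ and applying Lemma \ref{lemma-image} gives the following.

\begin{corollary}
\label{cor-ordinary}
The map (\ref{equn-map}) fails to be surjective for a gerbe of order $p$ on an ordinary smooth projective variety of dimension $p+1$. If $p=2$, the variety can be chosen with trivial tangent bundle. \qed
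\end{corollary}

For $p=2$ this variety is the product of Igusa's surface with an elliptic curve. It belongs to the family of \cite[Section 6]{Olander}, with $(d,e)=(1,2)$, but it is not covered by the dimension count used there.

\begin{thm}
\label{thm-ordinary}
Let $G$ be a connected group scheme of finite type and $H\subset G$ a subgroup. The following are equivalent.
\begin{enumerate}
\item There are an ordinary smooth proper variety $X$ with $\Aut^0_X\cong G$ and a class $\alpha\in\Br(X)$ with $H_\alpha=H$.
\item The subgroup $H$ is normal, $G/H$ is finite and diagonalizable, and the largest abelian variety quotient of $G_{red}$ is ordinary.
\end{enumerate}
In (1) we may take $X$ projective.
\end{thm}

\begin{proof}
Assume (1). Choose a multiple $n$ of $p$ which kills $\alpha$, and put $B=\bBr_X[n]$. Since $X$ is ordinary, Frobenius is bijective on each $H^i(X,\cO_X)$. So $H^2(X,\cO_X)$ is spanned by the classes $\bar c$ with $c\in H^2(X,\ZZ/p)$. By (\ref{equn-exp}) and (\ref{equn-hc}), $\Lie B$ is spanned by the images of the differentials of homomorphisms $\mu_p\to B$.

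The commutative affine group $B^0$ is the product of a diagonalizable group and a connected unipotent group. The latter receives no non-zero homomorphism from $\mu_p$. Hence its Lie algebra is zero, and it is trivial. Thus $B^0$ is diagonalizable, and it is finite because it is killed by $n$.

By rigidity, the connected group $G$ acts trivially on $B^0$. The cocycle $g\mapsto g^*\alpha-\alpha$ takes values in $B^0$, so it is a homomorphism. Its kernel is $H$. This proves the first two conditions in (2).

For the third, the Nishi--Matsumura theorem \cite{Matsumura} says that $A_X\to\operatorname{Alb}(X)$ has finite kernel. The map $H^1(\operatorname{Alb}(X),\cO)\to H^1(X,\cO_X)$ is the inclusion $\Lie P_X\subset\Lie\Pic_X$. So Frobenius is injective on its source, and $\operatorname{Alb}(X)$ is ordinary. Hence $A_X$ is ordinary.

Now assume (2). As $G$ is connected, $G/H\cong\prod\mu_{q_i}$ for powers $q_i$ of $p$. This group acts on the ordinary variety $Z=\prod Z_{q_i}$. The class $\sum\operatorname{pr}_i^*\beta_{q_i}$ has trivial stabilizer in $G/H$, because $\bigoplus\bBr_{Z_{q_i}}\to\bBr_Z$ is equivariant and is split by a choice of base points. Theorem \ref{thm-aut} gives (1) with $X$ projective.
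\end{proof}

\section{A surface in every characteristic}
\label{section-surface}

Let $S$ be a smooth projective surface. Write $C$ for the Cartier operator, and write $\langle\gamma,\zeta\rangle=\Tr(\gamma\wedge\zeta)$ for the Serre duality pairing between $H^2(S,\Omega^1_S)$ and $H^0(S,\Omega^1_S)$. As in \cite{Olander}, we detect Brauer classes through $\dlog:\Br(S)\to H^2(S,\Omega^1_S)$. Using the Lie derivative $L_\theta$ spares us from computing $\Pic_S$.

\begin{lemma}
\label{lemma-lie}
Let $\alpha\in\Br(S)$ and $\theta\in\Lie H_\alpha\subset H^0(S,T_S)$. Then $\langle\dlog\alpha,L_\theta\omega\rangle=0$ for all $\omega\in H^0(S,\Omega^1_S)$.
\end{lemma}

\begin{proof}
For a $k$-algebra $R$, relative differentials give a map $\dlog:H^2(S_R,\Gm)\to H^2(S,\Omega^1_S)\otimes R$. The target is an fppf sheaf in $R$, so this induces an $\Aut_S$-equivariant map out of $\bBr_S$. The automorphism $g$ of $S[\epsilon]$ given by $\theta$ therefore fixes $\dlog\alpha$. Since the trace is invariant under automorphisms,
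$$
\langle\dlog\alpha,\omega\rangle=\langle g^*\dlog\alpha,g^*\omega\rangle=\langle\dlog\alpha,\omega+\epsilon L_\theta\omega\rangle.
$$
Comparing coefficients of $\epsilon$ gives the result.
\end{proof}

\begin{lemma}
\label{lemma-duality}
Assume $p\Br(S)=0$. Let $\xi\in H^0(S,\Omega^1_S)$ be a closed form such that $C\xi$ is not closed. Then there is $\alpha\in\Br(S)$ with $\langle\dlog\alpha,\xi\rangle\neq0$.
\end{lemma}

\begin{proof}
Let $\nu=\cO_S^\times/\cO_S^{\times p}$ on $S_{\acute et}$. The map $\dlog$ factors through $H^2(S_{\acute et},\nu)=H^3(S,\mu_p)$. Since $k$ is infinite, it suffices to prove the following two claims.

\underline{Claim 1:} The image of $\Br(S)$ in $H^3(S,\mu_p)$ has finite index.

We use Milne's flat duality for surfaces \cite{MilneDuality}; see also \cite{Berthelot}. The groups $H^i(S,\mu_p)$ are the $k$-points of commutative quasi-algebraic groups, that is, perfections of algebraic groups. The connecting map $H^2(S,\mu_p)\to H^3(S,\mu_p)$ of the sequence $0\to\mu_p\to\mu_{p^2}\to\mu_p\to0$ is a homomorphism of such groups. The identity components of its source and target are dual unipotent groups, so they have the same dimension.

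This connecting map is the composite $H^2(S,\mu_p)\to\Br(S)\to H^3(S,\mu_p)$ of two maps from the Kummer sequence. The first has the finite kernel $\Pic(S)/p$. The second is injective, because $p\Br(S)=0$. So the image has full dimension, and hence finite index.

\underline{Claim 2:} The map $\langle-,\xi\rangle:H^2(S_{\acute et},\nu)\to k$ is surjective.

Recall from \cite[\S1]{MilneDuality} the exact sequence of \'etale sheaves
$$
0\to\nu\xrightarrow{\dlog}\Omega^1_S\xrightarrow{C^{-1}-1}\Omega^1_S/B^1\to0
$$
and the perfect pairing of vector bundles $F_*(\Omega^1_S/B^1)\otimes F_*Z^1\to\Omega^2_S$ given by $a\otimes b\mapsto C(a\wedge b)$. We have $\Tr(Cu)=\Tr(u)^{1/p}$. So for $\gamma\in H^2(S,\Omega^1_S)$ and $\zeta\in H^0(S,Z^1)$,
$$
\Tr C\big((C^{-1}\gamma-\gamma)\wedge\zeta\big)=\langle\gamma,C\zeta\rangle-\langle\gamma,\zeta\rangle^{1/p}.
$$
By Serre duality, the image of $H^2(S_{\acute et},\nu)$ in $H^2(S,\Omega^1_S)$ therefore consists of the linear forms $\lambda$ on $H^0(S,\Omega^1_S)$ such that
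\begin{equation}
\label{equn-lambda}
\lambda(\zeta)=\lambda(C\zeta)^p\qquad\text{for all }\zeta\in H^0(S,Z^1).
\end{equation}
Both sides of (\ref{equn-lambda}) are $k$-linear in $\zeta$.

Choose a basis $\zeta_1=\xi,\zeta_2,\dots,\zeta_s$ of $H^0(S,Z^1)$, and extend it to a basis of $H^0(S,\Omega^1_S)$ with $\zeta_{s+1}=C\xi$. Write $\lambda_i=\lambda(\zeta_i)$. Given $c\in k$, set $\lambda_1=c^p$, $\lambda_{s+1}=c$, and $\lambda_i=0$ for $i>s+1$. Then (\ref{equn-lambda}) holds for $\zeta_1$. The remaining equations have the form
$$
\lambda_i-\sum_{j=2}^sc_{ij}\lambda_j^p=d_i\qquad(2\leq i\leq s)
$$
with $c_{ij},d_i\in k$. Their left hand sides define an \'etale, hence surjective, endomorphism of $\Ga^{s-1}$. So there is a solution, and it satisfies $\lambda(\xi)=c^p$.
\end{proof}

We now construct the surface. It is a generalized Raynaud surface \cite{Raynaud}. Surfaces of this kind are known to carry vector fields and non-closed $1$-forms; see Lang \cite{Lang}, Russell \cite{Russell}, and Takeda \cite{Takeda}. We need particular forms, so we give the construction in full. Put
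$$
n=3p-1,\qquad\ell=np-1,\qquad m=p\ell.
$$
Note that $\ell\geq3p$.

Let $D$ be the projective plane curve with affine equation $v^m-v=w^{m-1}$. It is smooth and has a single point $\infty$ at infinity, where $w$ has a pole of order $m$. On $U_0=D\setminus\{\infty\}$ the form $dw$ generates $\Omega^1_D$. Hence $dw$ has order $\deg\Omega^1_D=m(m-3)$ at $\infty$.

Let $t$ be a uniformizer at $\infty$. In the Laurent expansion of $w$, the first exponent prime to $p$ is $m(m-3)+1$. So there is $b\in k[t,t^{-1}]$, of order $-\ell$, such that $w-b^p$ has order $m(m-3)+1$. Put
$$
a=t^{m-3},\qquad f_0=w,\qquad f_1=(w-b^p)/a^m.
$$
Then $f_1$ is a uniformizer at $\infty$. Choose an affine neighborhood $U_1$ of $\infty$ on which $a$ and $f_1$ are regular and $df_1$ generates $\Omega^1_D$. Shrink it so that $a^{-1}$ and $b$ are regular on $U_0\cap U_1$.

For $i=0,1$ define hypersurfaces in $U_i\times\mathbf A^2$ by
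$$
S_i':\ x_i^p=y_i^\ell+f_i,\qquad\qquad S_i'':\ u_i^p=r_i+f_ir_i^{np}.
$$
Glue them by $r_i=1/y_i$ and $u_i=x_i/y_i^n$ to obtain $S_i\to U_i$. Then glue $S_0$ and $S_1$ over $U_0\cap U_1$ by
$$
x_0=a^\ell x_1+b,\qquad y_0=a^py_1,\qquad u_0=a^{-1}u_1+a^{-np}b\,r_1^n,\qquad r_0=a^{-p}r_1.
$$
These formulas respect the equations because $f_0=a^mf_1+b^p$. Call the result $S$.

The scheme $S$ is finite, flat, and radicial of degree $p$ over the ruled surface $P\to D$ with fiber coordinates $y_i$. The differentials of the two equations give the relations
\begin{equation}
\label{equn-relations}
df_i-y_i^{\ell-1}dy_i=0,\qquad dr_i+r_i^{np}df_i=0.
\end{equation}
The left hand sides vanish nowhere on $U_i\times\mathbf A^2$. So $S$ is a smooth projective surface, and $dx_i,dy_i$ form a basis of $\Omega^1$ on $S'_i$.

\begin{thm}
\label{thm-surface}
There is a class $\alpha\in\Br(S)$ of order $p$ such that, for a $\Gm$-gerbe $\mathcal S\to S$ with class $\alpha$, the homomorphism $\Aut^0_{\mathcal S}\to\Aut^0_S$ is not surjective.
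\end{thm}

\begin{proof}
The absolute Frobenius of $S$ acts on $\Br(S)$ as multiplication by $p$, and it factors through $P$. Since $P$ is ruled, $\Br(P)=0$. Hence $p\Br(S)=0$.

Write $x=x_0$ and $y=y_0$. Let $\theta$ be the derivation of $k(S)$ over $k(P)$ with $\theta(x)=y^n$. Then
$$
\theta(u_0)=1,\qquad\theta(x_1)=ay_1^n,\qquad\theta(u_1)=a,
$$
so $\theta$ is a global vector field.

Next we check that $\omega=wx\,dy$ is a global $1$-form. By (\ref{equn-relations}), on $S_i''$ we have
$$
dy_i=r_i^{np-2}df_i,\qquad x_i\,dy_i=u_ir_i^{np-n-2}df_i.
$$
The exponents are non-negative, so $dy_i$ and $x_i\,dy_i$ are regular on all of $S_i$. Thus $\omega$ is regular on $S_0$. On $S_1$ we have
$$
\omega=wa^{\ell+p}\,x_1\,dy_1+wba^p\,dy_1.
$$
The order of $wba^p$ at $\infty$ is
$$
-m-\ell+p(m-3)=(p^2-p-1)\ell-3p\geq0,
$$
and the order of $wa^{\ell+p}$ is larger. So $\omega$ is regular on $S_1$ as well.

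Since $\theta$ kills $w$ and $y$, and $w=x^p-y^\ell$, the global form $\xi=L_\theta\omega$ equals
$$
\xi=wy^n\,dy=(xy^2)^p\,y^{p-1}dy-y^{\ell+n}dy.
$$
It is closed. Its last term is exact, because $\ell+n+1\equiv-1\pmod p$. Therefore
$$
C\xi=xy^2\,dy,\qquad d(C\xi)=y^2\,dx\wedge dy\neq0.
$$
By Lemma \ref{lemma-duality} there is $\alpha\in\Br(S)$ with $\langle\dlog\alpha,L_\theta\omega\rangle\neq0$. It is non-zero, so it has order $p$. By Lemma \ref{lemma-lie}, $\theta\notin\Lie H_\alpha$. Hence $H_\alpha\neq\Aut^0_S$, and the theorem follows from Lemma \ref{lemma-image}.
\end{proof}

\end{document}
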